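\documentclass[leqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\TM}{T_{max}}
\newcommand{\io}{\int_\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}

\title[The critical exponent for gradient damping]{Boundedness, blow-up and the critical exponent $\frac{2N}{N+2}$ in the fully parabolic Keller--Segel model with gradient damping}
\author{Claude}
\date{Autonomous unpublished manuscript}
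\keywords{Chemotaxis, Gradient nonlinearities, Critical exponent, Boundedness, Type II blow-up.}

\begin{document}

\begin{abstract}
We study the Neumann problem for
\begin{equation}\tag{$\Diamond$}
\begin{cases}
u_t=\Delta u-\chi\nabla\cdot(u\nabla v)+au^\alpha-bu^\beta-c|\nabla u|^\gamma,\\
v_t=\Delta v-v+u
\end{cases}
\end{equation}
in a smooth bounded domain of $\R^N$, where $a,b,c,\chi>0$ and $1\le\alpha<\beta$. Ishida, Lankeit and Viglialoro proved that all solutions are bounded if $\frac{2N}{N+1}<\gamma\le2$, and asked whether blow-up can occur for smaller $\gamma$. We obtain two results.
\begin{enumerate}[label=\roman*)]
\item The exponent $\frac{2N}{N+1}$ can be lowered in every dimension $N\ge3$. If $N\ge8$, all solutions are bounded for $\frac{2N}{N+2}<\gamma\le2$.
\item If $N\ge5$, $\beta<2$ and $\frac43<\gamma<\frac{2N}{N+2}$, then in any ball an open set of radial data leads to finite-time blow-up. The blow-up is of type II, and the final profile is asymptotic to an explicit multiple of $|x|^{-\gamma/(2-\gamma)}$.
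\end{enumerate}
Thus, for $N\ge8$ and $\beta<2$, the critical exponent of $(\Diamond)$ is $\frac{2N}{N+2}$.
\end{abstract}

\maketitle

\section{Introduction, main results and plan of the paper}

\subsection{The model}
The Keller--Segel system \cite{KS} describes a population, with density $u$, which is attracted by a signal $v$ that it produces itself. Ishida, Lankeit and Viglialoro \cite{ILV} added a death rate depending on $|\nabla u|$, which accounts for the risks of moving and goes back to the accidental deaths of Souplet \cite{Sou}. The fully parabolic version of their model is
\begin{equation}\label{system}
\begin{cases}
u_t=\Delta u-\chi\nabla\cdot(u\nabla v)+f(u)-g(\nabla u)&\text{in }\Om\times(0,\TM),\\
v_t=\Delta v-v+u&\text{in }\Om\times(0,\TM),\\
\partial_\nu u=\partial_\nu v=0&\text{on }\partial\Om\times(0,\TM),\\
u(\cdot,0)=u_0,\quad v(\cdot,0)=v_0&\text{in }\overline\Om.
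\end{cases}
\end{equation}
Here $\Om\subset\R^N$ is a smooth bounded domain, $\chi>0$, and $\TM$ is the maximal existence time. The prototypical sources are
\begin{equation}\label{proto}
f(s)=as^\alpha-bs^\beta,\qquad g(z)=c|z|^\gamma,\qquad a,b,c>0,\quad1\le\alpha<\beta.
\end{equation}

\subsection{The system without gradient terms}
If $f=g=0$ and $N\ge3$, radial solutions of any positive mass can blow up in finite time \cite{W13}; see \cite{BBTW} for a survey. A strong quadratic degradation prevents this \cite{TW,W10b}. Weaker superlinear degradation need not do so. For parabolic-elliptic simplifications this is shown in \cite{W18,Fu21,LWZ}, while for the fully parabolic system results of this kind are very recent, see \cite{Log} and the account in \cite{Fu26}. The paper \cite{Fu26} also shows that a parabolic signal equation can lower the known sufficient size of the quadratic degradation coefficient.

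\subsection{What is known about gradient damping}
The main theorem of \cite{ILV} gives global boundedness, both for \eqref{system} and for its parabolic-elliptic version, if
\begin{equation}\label{old}
\frac{2N}{N+1}<\gamma\le2.
\end{equation}
Gradient damping has since been studied together with repulsion and nonlinear diffusion \cite{LACV}, nonlocal sources \cite{DFV} and signal consumption \cite{Col}. For \eqref{system}, the condition in \cite{LACV} is again \eqref{old}. Whether smaller exponents admit unbounded solutions is posed as an open question in \cite{ILV}, and simulations in \cite{LACV} suggest that they may. To our knowledge, neither an improvement of \eqref{old} nor an unbounded solution is known for \eqref{system}--\eqref{proto}.

\subsection{Statement of the main results}
We address the following question.
\begin{enumerate}[label=$\mathcal Q$:]
\item For which $\gamma$ does the gradient term prevent blow-up in \eqref{system}?
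\end{enumerate}
Our boundedness result concerns the sources and the data of \cite{ILV}. That is, $f$ and $g$ are locally Lipschitz continuous, $f(0)\ge0=g(0)$, and with positive constants
\begin{equation}\label{fg}
f(s)\le C_1-C_2s\quad(s\ge0),\qquad C_3|z|^\gamma\le g(z)\le C_4(1+|z|^2)\quad(z\in\R^N).
\end{equation}
For some $\delta>0$, the data satisfy
\begin{equation}\label{data}
0\le u_0\in C^{1+\delta}(\overline\Om),\qquad0\le v_0\in C^{2+\delta}(\overline\Om),\qquad\partial_\nu u_0=\partial_\nu v_0=0\text{ on }\partial\Om.
\end{equation}

\begin{theorem}[Boundedness]\label{thm:bdd}
Let $N\ge3$, let $\Om\subset\R^N$ be a smooth bounded domain, $\chi>0$, and let $f$ and $g$ be as above with $\gamma_N<\gamma\le2$, where
\[
\gamma_N=\frac{5N+2}{3N+3}\quad(3\le N\le6),\qquad\gamma_7=1.556,\qquad\gamma_N=\frac{2N}{N+2}\quad(N\ge8).
\]
Then for all data as in \eqref{data} the classical solution of \eqref{system} is global, and
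\[
\sup_{t>0}\big(\|u(\cdot,t)\|_{L^\infty(\Om)}+\|v(\cdot,t)\|_{W^{1,\infty}(\Om)}\big)<\infty.
\]
\end{theorem}

Note that $\gamma_N<\frac{2N}{N+1}$ for every $N\ge3$. For the converse direction, put
\[
m=\frac{\gamma}{2-\gamma}.
\]
If $\Om$ is a ball centred at the origin, let $\mathcal X$ be the set of radially symmetric pairs in $C^3(\overline\Om)\times C^4(\overline\Om)$ that satisfy \eqref{data}, with the topology of that space.

\begin{theorem}[Finite-time blow-up]\label{thm:bu}
Let $N\ge5$, $\Om=B_R(0)\subset\R^N$, $\chi>0$, and let $f$ and $g$ be given by \eqref{proto} with
\[
\beta<2\qquad\text{and}\qquad\frac43<\gamma<\frac{2N}{N+2}.
\]
For every $\eps_0>0$ there is a nonempty open subset of $\mathcal X$ all of whose elements satisfy $\io u_0<\eps_0$ and lead to solutions of \eqref{system} with $\TM<\eps_0$. For each of these solutions there are $C,R_1>0$ such that, with $\rho(t)=u(0,t)^{-1/m}$,
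\begin{equation}\label{shape}
\frac{C^{-1}}{(|x|+\rho(t))^m}\le u(x,t)\le\frac{C}{(|x|+\rho(t))^m}\qquad\text{and}\qquad\rho(t)\le C(\TM-t)^{2/3}
\end{equation}
for $|x|\le R_1$ and $0\le t<\TM$. Moreover,
\begin{equation}\label{final}
\lim_{x\to0}\ \lim_{t\nearrow\TM}|x|^mu(x,t)=\Big(\frac{c\,m^\gamma(N-m)}{\chi(N-2m)}\Big)^{\frac1{2-\gamma}}.
\end{equation}
\end{theorem}

The condition on $\gamma$ means $2<m<\frac N2$. Hence $u(0,t)$ grows faster than $(\TM-t)^{-1}$, and the blow-up is of type II. Together, the theorems identify the threshold in question $\mathcal Q$ for $N\ge8$.

\begin{corollary}\label{cor}
Let $N\ge8$, $\chi>0$, and let $f$ and $g$ be given by \eqref{proto} with $\beta<2$. If $\frac{2N}{N+2}<\gamma\le2$, then in every smooth bounded domain all solutions of \eqref{system} with data as in \eqref{data} are global and bounded. If $\frac43<\gamma<\frac{2N}{N+2}$, then in every ball some solutions blow up in finite time.
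\end{corollary}

\begin{remark}[Open questions]
For $N=5,6,7$ we only locate the threshold in $[\frac{2N}{N+2},\gamma_N]$; for $N=7$ this interval is shorter than $5\cdot10^{-4}$. We do not treat $\gamma=\frac{2N}{N+2}$, and we prove no blow-up for $N\le4$ or for $\gamma\le\frac43$.
\end{remark}

\subsection{Ideas and plan}
The terms $u^2$ and $|\nabla u|^\gamma$ balance in a peak of width $\rho$ and height $\rho^{-m}$, as is familiar from scalar equations \cite[Ch.~IV]{QS}. Such a peak contains the mass $\rho^{N-m}$ and loses mass at the rate $\rho^{N-2m}$. Condition \eqref{old} says that $m>N$, so that a narrow peak would need too much mass. The condition $\gamma>\frac{2N}{N+2}$ says that $m>\frac N2$, so that a narrow peak would need too large a supply of mass per unit time.

In Section~\ref{sec:bdd} we estimate this supply by a level set iteration in the spirit of De Giorgi. It uses that $v$ needs time to react to $u$.

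The solutions of Theorem~\ref{thm:bu} move along a family of almost stationary peaks which converges to a singular state. This scenario is known for supercritical heat equations \cite{HV} and harmonic map flows \cite{BS,GIN}. Instead of a spectral analysis, we estimate the time derivative of the solution. Section~\ref{sec:stat} describes almost stationary states and shows that the linearized system is asymptotically cooperative in a suitable variable, which plays the role of the Riemann invariants in \cite{CCS}. In Section~\ref{sec:bu}, rescaling and a Liouville property (compare \cite{PQS}) show that the solution stays almost stationary as long as it exists. On the other hand, our data push it beyond all regular almost stationary states in finite time.

\section{Level set estimates. Proof of Theorem \ref{thm:bdd}}\label{sec:bdd}

Constants $c_i$ are local to each proof. In this section, $\lesssim$ denotes an inequality up to a constant which may depend on the data, but not on times or levels.

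\subsection{Tools}
We use three known facts.
\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} Under \eqref{fg} and \eqref{data}, problem \eqref{system} has a unique maximal classical solution, and it is nonnegative. If $\sup_{t<\TM}\|u(\cdot,t)\|_{L^q(\Om)}<\infty$ for some $q>\frac N2$, then $\TM=\infty$ and $u$ is bounded \cite[Theorem 1.1, Lemma 2.6]{ILV}.
\item\label{T2} If $1<q<\infty$ and $V_t=\Delta V-V+F$ with $\partial_\nu V=0$ and $V(\cdot,0)=v_0$, then
$\int_0^te^s\io|\Delta V|^q\le C\big(1+\int_0^te^s\io|F|^q\big)$, with $C$ independent of $t$ and $F$ \cite[Lemma 3.6]{ILV}.
\item\label{T3} For $1\le q_1\le q_2\le\infty$ and $s>0$, the Neumann heat semigroup satisfies
$\|\nabla e^{s\Delta}\varphi\|_{L^{q_2}}\le C\big(1+s^{-\frac12-\frac N2(\frac1{q_1}-\frac1{q_2})}\big)\|\varphi\|_{L^{q_1}}$ \cite[Lemma 1.3]{W10a}.
\end{enumerate}
Apart from \ref{T1}, we use the first equation only through
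\begin{equation}\label{ineq}
u_t\le\Delta u-\chi\nabla\cdot(u\nabla v)+C_1-C_2u-C_3|\nabla u|^\gamma.
\end{equation}
This remains true if we decrease $\gamma$ and replace $C_1$ by $C_1+C_3$. We may therefore assume that $\gamma$ is as close to $\gamma_N$ as we wish. In particular,
\begin{equation}\label{range}
\gamma>\frac{5N+2}{3N+3}>\frac43\qquad\text{and}\qquad p_c:=\frac Nm\in(1,2).
\end{equation}

\begin{lemma}\label{lem:level}
For $k>0$ and $0\le t_1\le t_2<\TM$,
\[
\io(u(\cdot,t_2)-k)_++C_3\int_{t_1}^{t_2}\!\!\int_{\{u>k\}}|\nabla u|^\gamma\le\io(u(\cdot,t_1)-k)_++\int_{t_1}^{t_2}\!\!\int_{\{u>k\}}\big(\chi k|\Delta v|+C_1\big).
\]
\end{lemma}
\begin{proof}
Test \eqref{ineq} with $\Phi'(u)$, where $\Phi$ is smooth and convex, $\Phi=0$ on $[0,k]$ and $\Phi'=1$ on $[k+\eps,\infty)$. The diffusion term is nonpositive, and the taxis term equals $-\chi\io(u\Phi'(u)-\Phi(u))\Delta v$. As $\eps\to0$, the factor $u\Phi'(u)-\Phi(u)$ converges boundedly to $k1_{\{u>k\}}$.
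\end{proof}

For $k\ge0$ and $0<\theta\le1$ let
\[
M(k,\theta)=\sup_{t<\TM}\io(u(\cdot,t)-k)_++\sup_{|I|\le\theta}\int_I\int_{\{u>k\}}|\nabla u|^\gamma,
\]
where $I$ runs through subintervals of $(0,\TM)$. For $p\ge1$ we consider the property
\begin{equation}\tag{$P_p$}
M(k,k^{-\omega})\lesssim k^{1-p}\quad\text{for all }k\ge1,\qquad\text{where }\omega=\omega(p)=\gamma-1+\frac{\gamma p}N.
\end{equation}
Integration of \eqref{ineq} gives $M(0,1)<\infty$, so $(P_1)$ holds. Since $M$ decreases in $k$ and increases in $\theta$, $(P_p)$ implies
\begin{equation}\label{conseq}
|\{u(\cdot,t)>k\}|\lesssim k^{-p}\qquad\text{and}\qquad M(K,\tau)\lesssim\max\big\{K^{1-p},\tau^{\frac{p-1}\omega}\big\}
\end{equation}
for $k,K\ge1$ and $0<\tau\le1$. For the second bound, use $(P_p)$ at the level $\min\{K,\tau^{-1/\omega}\}$.

\subsection{Raising the exponent $p$}
The value of $\gamma_N$ comes from the following elementary lemma.

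\begin{lemma}\label{lem:arith}
There is $\eta\in(0,\frac{\gamma-1}2)$ such that for all $p\in[1,p_c]$ and $\xi\in[0,\omega]$,
\[
\min\Big\{p,\frac{N\xi}2\Big\}+\Big(1-\frac\gamma2\Big)\xi-(p-1)\min\Big\{\omega,\frac\xi\omega\Big\}\le\gamma\omega-6\eta.
\]
\end{lemma}
\begin{proof}
By compactness it suffices to show that the left side is less than $\gamma\omega$. Both $\omega$ and $s:=p/\omega$ increase with $p$, and $\omega(p_c)=1$. Thus $\omega\le1$ and $s\le p_c<\frac N2$, so that $\frac{2p}N<\omega$.

If the last minimum is replaced by $\omega$, the expression is largest at $\xi=\omega$. If it is replaced by $\xi/\omega$, the expression is piecewise linear with its corner at $\frac{2p}N$. It then vanishes at $0$, and at $\xi=\omega$ it does not exceed the previous one. Hence we have to check that
\begin{equation}\label{two}
p<\omega\Big(p+\frac{3\gamma}2-2\Big)\qquad\text{and}\qquad\frac pN\Big(N+2-\gamma-\frac{2(p-1)}\omega\Big)<\gamma\omega.
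\end{equation}
The function $F(p)=\omega(p)(p+\frac{3\gamma}2-2)-p$ is convex, and by \eqref{range}
\[
F(1)=\frac\gamma{2N}\big((3N+3)\gamma-(5N+2)\big)>0,\qquad F'(1)=\frac\gamma N\Big(\frac{3\gamma}2-p_c\Big)>0.
\]
This proves the first inequality.

Put $X=(N+1)\gamma-N$ and $Y=\gamma(2-\gamma)$. Since $(\gamma-1)\frac{p-1}\omega=\frac{Xs}N-1$, the second inequality in \eqref{two} is equivalent to
\[
H(s):=\frac{2X}Ns^2-(X+Y)s+N\gamma(\gamma-1)>0.
\]
If $N\ge8$, then $H'(s)=(\frac{4s}N-1)X-Y<0$ for $s\le2$, and therefore
\[
H(s)\ge H(p_c)=(\gamma-1)p_c(2-p_c)(m-2)>0.
\]
For $N=3,4,5,6,7$ and $\gamma=\gamma_N$, the number $8X\gamma(\gamma-1)-(X+Y)^2$ exceeds $0.3$, $1.3$, $1.4$, $0.7$ and $0.02$, respectively. So $H$ has no real zero when $\gamma$ is close to $\gamma_N$.
\end{proof}

We now estimate the mass which the taxis can carry across the level $k$ within the time $k^{-\omega}$.

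\begin{lemma}\label{lem:flux}
If $(P_p)$ holds for some $p\in[1,p_c]$, then for $k\ge1$ and $|I|\le k^{-\omega}$,
\[
\int_I\int_{\{u>k\}}|\Delta v|\lesssim k^{-p-\eta}.
\]
\end{lemma}
\begin{proof}
Let $\theta=k^{-\omega}$, $K=k^{\omega-2\eta}\ge1$ and $z=(u-K)_+$. Write $v=v_1+v_2$, where
\[
v_2(t)=\int_0^te^{-s}e^{s\Delta}z(t-s)\,ds.
\]
Then $v_1$ has the source $\min\{u,K\}$, and \ref{T2} gives $\|\Delta v_1\|_{L^q(\Om\times I)}\lesssim K$. With $q\ge(\omega+p)/\eta$, H\"older's inequality and \eqref{conseq} yield
\[
\int_I\int_{\{u>k\}}|\Delta v_1|\lesssim K\,k^{-(\omega+p)(1-\frac1q)}\le k^{-p-\eta}.
\]

Next let $E=\{u(\cdot,t)>k\}$ and $|\varphi|\le1_E$. We have $\io\varphi\,\Delta e^{s\Delta}z=-\io\nabla e^{s\Delta}\varphi\cdot\nabla z$. Applying \ref{T3} with $q_2=\frac\gamma{\gamma-1}$, once with $q_1=q_2$ and once with $q_1=1$, we obtain
\[
\int_E|\Delta e^{s\Delta}z|\lesssim k^{-p}G(s)\|\nabla z\|_{L^\gamma},\qquad
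G(s)=\begin{cases}s^{-1/2}\min\{k^p,s^{-N/2}\}^{1/\gamma},&s\le1,\\1,&s>1.\end{cases}
\]
Let $d(t)=\|\nabla z(\cdot,t)\|_{L^\gamma}$ for $t\ge0$ and $d(t)=0$ for $t<0$. Then
\[
\int_I\int_{\{u>k\}}|\Delta v_2|\lesssim k^{-p}\int_I\int_0^\infty e^{-s}G(s)d(t-s)\,ds\,dt.
\]
The integral of $d$ over an interval of length at most $\tau\le1$ is bounded by $\tau^{1-1/\gamma}M(K,\tau)^{1/\gamma}$. Set
\[
S(\tau)=G(\tau)\tau^{1-1/\gamma}M(K,\tau)^{1/\gamma}.
\]
Since $k^p\le\theta^{-N/2}$, we have $\int_0^\theta G=2\theta G(\theta)$. Integrating first in $t$, we see that the range $s<\theta$ contributes at most $2\theta S(\theta)$ to the double integral. Integrating first in $s$, we see that each range $\tau<s<2\tau$ with $\tau=2^j\theta\le1$ contributes at most $\theta S(\tau)$. The range $s>1$ contributes $\lesssim\theta$.

For $\tau=k^{-\xi}\in[\theta,1]$, \eqref{conseq} and Lemma~\ref{lem:arith} show that
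\[
S(\tau)^\gamma\lesssim\min\{k^p,\tau^{-\frac N2}\}\,\tau^{\frac\gamma2-1}\max\{K^{1-p},\tau^{\frac{p-1}\omega}\}\le k^{\gamma\omega-6\eta+2\eta(p-1)}\le K^\gamma.
\]
Altogether, $\int_I\int_{\{u>k\}}|\Delta v_2|\lesssim k^{-p}\theta K(1+\log k)\lesssim k^{-p-\eta}$.
\end{proof}

\begin{lemma}\label{lem:step}
If $(P_p)$ holds for some $p\in[1,p_c]$, then $(P_{p+\eta/\gamma})$ holds.
\end{lemma}
\begin{proof}
Only large $k$ matter, so assume $k\ge\|u_0\|_{L^\infty}$ and $|\{u(\cdot,t)>k\}|\le|\Om|/2$ for all $t$. Let $y(t)=\io(u(\cdot,t)-k)_+$. By Lemmas~\ref{lem:level} and \ref{lem:flux},
\begin{equation}\label{window}
y(t_2)+C_3\int_{t_1}^{t_2}\!\!\int_{\{u>k\}}|\nabla u|^\gamma\le y(t_1)+c_1k^{1-p-\eta}\qquad\text{if }0\le t_2-t_1\le k^{-\omega}.
\end{equation}
The Sobolev--Poincar\'e and H\"older inequalities, together with \eqref{conseq}, give
\[
y\lesssim k^{-p(1-\frac1\gamma+\frac1N)}\|\nabla(u-k)_+\|_{L^\gamma}.
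\]
By the definition of $\omega$, the function $Y(s)=k^{p-1}y(k^{-\omega}s)$ therefore satisfies
\[
Y(s_2)+c_2\int_{s_1}^{s_2}Y^\gamma\le Y(s_1)+\eps\quad\text{if }0\le s_2-s_1\le1,\qquad\eps=c_1k^{-\eta},
\]
and $Y(0)=0$. Suppose that $Y(s)=\max_{[0,s]}Y$. If $s\le1$, then $Y(s)\le\eps$. Otherwise $Y\ge Y(s)-\eps$ on $[s-1,s]$, and the inequality on this interval gives $c_2(Y(s)-\eps)_+^\gamma\le\eps$. Hence $Y\lesssim k^{-\eta/\gamma}$, and \eqref{window} yields $M(k,k^{-\omega(p)})\lesssim k^{1-p-\eta/\gamma}$. Since $\omega$ is increasing, this implies the claim.
\end{proof}

\subsection{Conclusion}
\begin{proof}[Proof of Theorem~\ref{thm:bdd}]
Starting from $(P_1)$, finitely many applications of Lemma~\ref{lem:step} give $(P_p)$ for some $p>p_c$. By \eqref{conseq}, $u(\cdot,t)$ is bounded in $L^{p_1}(\Om)$ for some $p_1>p_c$. We now follow \cite{ILV}, with this bound in place of the mass bound.

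Fix $q>\frac N2$, let $\psi=u^{(q-1+\gamma)/\gamma}$, and define $r$ by $\frac1r=1-\frac{2-\gamma}{p_1}$. Then $\frac1r>1-\frac\gamma N$, so $W^{1,\gamma}(\Om)$ embeds compactly into $L^{\gamma r}(\Om)$. For each $\eps>0$, H\"older's inequality and Ehrling's lemma give
\[
\io u^{q+1}\le\|\psi\|_{L^{\gamma r}}^\gamma\|u\|_{L^{p_1}}^{2-\gamma}\le\eps\io u^{q-1}|\nabla u|^\gamma+C_\eps\io u^{q-1+\gamma}.
\]
As $\gamma<2$, Young's inequality turns this into
\begin{equation}\label{absorb}
\io u^{q+1}\le2\eps\io u^{q-1}|\nabla u|^\gamma+C_\eps'.
\end{equation}
Testing \eqref{ineq} with $qu^{q-1}$, we find
\[
\frac d{dt}\io u^q+\io u^q+qC_3\io u^{q-1}|\nabla u|^\gamma\lesssim1+\io u^{q+1}+\io|\Delta v|^{q+1}.
\]
We multiply by $e^t$, integrate, and use \ref{T2} and then \eqref{absorb} with small $\eps$. This bounds $\io u^q$. By \ref{T1} the solution is global and $u$ is bounded. The bound for $v$ follows from the variation-of-constants formula and \ref{T3}.
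\end{proof}

\section{Almost stationary states and their linearization}\label{sec:stat}

From now on the assumptions of Theorem~\ref{thm:bu} hold, so that $2<m<\frac N2$ and $\gamma(m+1)=2m$. The notation of Section~\ref{sec:bdd} is no longer in use.

\subsection{Radial variables}
Define $L_0$ by $L_0^{3\gamma-4}=c\chi^{1-\gamma}$ and replace $(u,v)$ by $(\chi L_0^2u,\chi v)(L_0x,L_0^2t)$. After renaming $a$, $b$ and $R$, the system becomes
\begin{equation}\label{norm}
u_t=\Delta u-\nabla\cdot(u\nabla v)+f(u)-|\nabla u|^\gamma,\qquad v_t=\Delta v-\kappa v+u,
\end{equation}
where $\kappa=L_0^2$. The limit \eqref{final} then has the value $A_1$, where
\[
A_1=\Big(\frac{m^\gamma(N-m)}{N-2m}\Big)^{\frac1{2-\gamma}},\qquad A_2=\frac{A_1}{N-m}.
\]
The constants in $\lesssim$, $\asymp$ and $O(\cdot)$ now depend only on $N$, $\gamma$, $\kappa$ and $f$.

Let $r=|x|$, $D=\partial_r+\frac{N-1}r$ and $\cL=\partial_rD=\Delta-\frac{N-1}{r^2}$. For a radial pair $(u,v)$ of class $C^3$ we put $P=-u_r$ and $Q=-v_r$, and we define $w$, $h$ and $W$ by
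\begin{equation}\label{ode}
DQ=u-w,\qquad DP+QP+|P|^\gamma=u(u-w)+f(u)-h,\qquad W=-w_r-\kappa Q.
\end{equation}
Along a solution of \eqref{norm} we have $h=u_t$ and $W=Q_t$. Where $u>0$ and $P\ge0$, these solve the linear system
\begin{equation}\label{lin}
\begin{aligned}
h_t&=\Delta h+Bh_r+(u-w+f'(u))h+D(uW),\qquad B:=Q+\gamma P^{\gamma-1},\\
W_t&=\cL W-\kappa W-h_r.
\end{aligned}
\end{equation}
For data in $\mathcal X$, the necessary regularity follows from interior Schauder theory \cite{LSU}. Indeed, $u$, $v$ and $\nabla v$ belong to $C^{2+\delta,1+\delta/2}_{loc}(\Om\times[0,\TM))$ for all $\delta<1$. Since $z\mapsto|z|^\gamma$ has a H\"older continuous gradient, $u_t$, $\nabla u$ and $\nabla v_t$ are of class $C^{2,1}$ where $t>0$ and $u>0$.

We measure everything in terms of
\[
\lambda=u^{-1/m},\qquad\rho=\lambda|_{r=0},\qquad\ell=\frac1{u\lambda}=\lambda^{m-1},\qquad\ell_0=\rho^{m-1},\qquad p=\frac{P\lambda}u=m\lambda_r.
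\]
Here $\lambda$ is the local length scale of the peak, and $\ell$ is the much smaller scale on which the diffusion of $u$ matters. Let $\sigma=\min\{2,m-2,m(2-\beta)\}$. We call $(u,v)$ \emph{$\eta$-stationary on $[0,r_1]$} if $u>0$ and
\begin{gather}
(r_1+\rho)^\sigma\le\eta,\qquad|w|\le\eta u,\qquad|h|\le\eta u\lambda^{-2},\label{S1}\\
|W|\le\eta u\,r^{1/2}\lambda^{-3/2}\label{S2}
\end{gather}
on $[0,r_1]$. Throughout, $\eta$ is smaller than a constant depending only on $N$, $\gamma$, $\kappa$ and $f$.

\subsection{Estimates at a fixed time}

\begin{lemma}\label{lem:profile}
If $u>0$ and \eqref{S1} holds on $[0,r_1]$, then on $(0,r_1]$
\[
0<p<2,\qquad\lambda\le r+\rho\lesssim\lambda,\qquad p\asymp\frac r{r+\ell},\qquad Q\asymp ru,\qquad B\asymp\frac{p^{\gamma-1}}\ell.
\]
\end{lemma}
\begin{proof}
Let $q=Q/(u\lambda)$ and $y=Q/(ru)$; both are positive for $r>0$. As long as $|p|\le2$ we have $\lambda\le r+\rho$, and hence $\ell/\lambda\le\eta$ and $|f(u)|+u|f'(u)|\lesssim\eta u^2$. Then \eqref{ode} gives
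\begin{equation}\label{pq}
\begin{gathered}
\ell Dp+pq+|p|^\gamma=1+O(\eta),\\
\lambda Dq=1+\tfrac{m-1}mpq+O(\eta),\qquad ry_r=1+pq-Ny+O(\eta).
\end{gathered}
\end{equation}
We have $p(0)=0$ and $N\ell_0p_r(0)=1+O(\eta)$. Moreover, $p_r>0$ wherever $p=0$, and $p_r<0$ wherever $p=2$. Thus $0<p<2$ on $(0,r_1]$. In particular $u$ decreases, so $Q\gtrsim ru$. From $Dp\le2/\ell_0$ we get $p\lesssim r/\ell_0$. Since $\ell\lesssim\ell_0+\eta r$, it follows that $p\lesssim r/(r+\ell)$.

As $2m<N$, we can fix $\delta_0>0$ with $y_0:=(2+2\delta_0)/N<1/m$. At a point where $pq=1+\delta_0$ we have $q>\frac12$, and \eqref{pq} gives
\[
\ell(pq)_r\le q(O(\eta)-\delta_0)+O(\eta)<0.
\]
Hence $pq\le1+\delta_0$. Since $Ny(0)=1+O(\eta)$, the equation for $y$ shows that $y\le y_0$.

Fix $m'\in(m,1/y_0)$, and then $K$ so large that $p_1=m'/K$ satisfies $Np_1+m'y_0+p_1^\gamma<1$. Let $\underline p=p_1r/(r+\ell)$. Since $\ell$ increases, $\ell D\underline p\le Np_1$. Near the origin $p>\underline p$. As long as $r\le K\lambda$, we have $q\le y_0K$, and a first contact of $p$ with $\underline p$ would contradict the first equation in \eqref{pq}. So $p\ge\underline p$ in this range. At a first point with $r=K\lambda$ we would have
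\[
1\ge K\lambda_r=\frac{Kp}m\ge\frac{m'}m(1-O(\eta))>1.
\]
Thus $r<K\lambda$ and $p\ge\underline p$ everywhere. Finally, $\ell B=q+\gamma p^{\gamma-1}$ and $q\lesssim r/\lambda\lesssim p$.
\end{proof}

For $r\le\ell_0$ we therefore have $\lambda\asymp\rho$ and $p\asymp r/\ell_0$, while for $r\ge\ell_0$ we have $p\asymp1$ and $B\asymp1/\ell$. We shall use the following observation for finitely many weights $\psi=r^i\lambda^j$:
\begin{equation}\label{relax}
\begin{gathered}
\text{if }\tilde B\asymp1/\ell\text{ and }|\varphi_r+\tilde B\varphi|\lesssim\psi/\ell\text{ for }r\ge\ell_0,\text{ and if }|\varphi(\ell_0)|\lesssim\psi(\ell_0),\\
\text{then }|\varphi|\lesssim\psi\text{ for }r\ge\ell_0.
\end{gathered}
\end{equation}
Indeed, $|\psi_r|\lesssim\psi/r$ and $\ell/r\lesssim\ell_0/r+\eta$. So a multiple of $\psi$ is a barrier for $r\ge K\ell_0$ if $K$ is a large constant, and on $[\ell_0,K\ell_0]$ one integrates directly.

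\begin{lemma}\label{lem:deriv}
Let $(u,v)$ be $\eta$-stationary on $[0,r_1]$. Then $|P_r|\lesssim P/r$ and $|B_r|\lesssim B/r$. The solution of
\begin{equation}\label{riccati}
2\mu_r+B\mu=u+\mu^2,\qquad\mu(0)=0,
\end{equation}
exists on $[0,r_1]$ and satisfies $0\le\mu\lesssim p/\lambda$, $|\mu_r|\lesssim p/(r\lambda)$ and $|\mu_{rr}|\lesssim u/r$.
\end{lemma}
\begin{proof}
By \eqref{ode} and Lemma~\ref{lem:profile}, $|Q_r|\lesssim u$ and $|w_r|\lesssim\eta u/\lambda$. For $r\le\ell_0$, \eqref{ode} also gives $|P_r|\lesssim u^2\asymp P/r$. With $\Pi=P_r+h$ and $\tilde B=B+\frac{N-1}r$, differentiation of \eqref{ode} yields
\begin{equation}\label{Pi}
\Pi_r+\tilde B\Pi=\tilde Bh+\frac{N-1}{r^2}P-\big(Q_r+2u-w+f'(u)\big)P-uw_r.
\end{equation}
For $r\ge\ell_0$ the right side is $O(u^2/r)$. So \eqref{relax} applies with $\psi=u/(r\lambda)$ and proves the bounds for $P_r$ and $B_r$.

Clearly $\mu\ge0$. As long as $\mu^2\le u$, direct integration gives $\mu\lesssim ur$ for $r\le\ell_0$, and \eqref{relax} gives $\mu\lesssim u\ell=1/\lambda$ for $r\ge\ell_0$. Thus $\mu\lesssim p/\lambda$ and $\mu^2\lesssim\eta u$, so these bounds extend to $[0,r_1]$. Next,
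\[
2\mu_{rr}+(B-2\mu)\mu_r=-P-B_r\mu=O(u/r).
\]
For $r\le\ell_0$, \eqref{riccati} gives $|\mu_r|\lesssim u$. For $r\ge\ell_0$, \eqref{relax} gives $|\mu_r|\lesssim1/(r\lambda)$. The last equation then bounds $\mu_{rr}$.
\end{proof}

The next lemma says that almost stationary states approach a singular state, and that they do so essentially from below. The one-sided bound is the obstruction to global existence.

\begin{lemma}\label{lem:sharp}
There are $\vartheta,C>0$ such that every $\eta$-stationary pair on $[0,r_1]$ satisfies, on $(0,r_1]$,
\[
|r^mu-A_1|+|r^{m-1}Q-A_2|\le C\big(\eta+(\rho/r)^\vartheta\big)\qquad\text{and}\qquad r^{m-1}Q\le A_2+C\eta.
\]
\end{lemma}
\begin{proof}
For $X,Y>0$ let $Z(X,Y)>0$ solve $Z^\gamma+YZ=X^2$, and consider
\begin{equation}\label{plane}
X'=mX-Z(X,Y),\qquad Y'=X-(N-m)Y.
\end{equation}
This system is cooperative, since $Z_Y<0$, and $A=(A_1,A_2)$ is its only equilibrium in $(0,\infty)^2$. At the point $kA$ the second component of the vector field vanishes, and the first has the sign of $k^\gamma-k^2$. By comparison with the monotone orbits through these points, $A$ attracts every compact subset of $(0,\infty)^2$. Also, $(0,A_1]\times(0,A_2]$ is forward invariant.

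The Jacobian at $A$ has positive off-diagonal entries and maps the vector $A$ to
\[
\Big(-\frac{(2-\gamma)(mA_1)^\gamma}{A_2+\gamma(mA_1)^{\gamma-1}},\ 0\Big).
\]
By the Perron--Frobenius theorem, its eigenvalues are negative. So orbits from a compact set reach, in bounded time, a neighbourhood of $A$ in which the flow is an exponential contraction in a suitable norm. Consequently, a curve which stays in a fixed compact set and solves \eqref{plane} up to $O(\eta)$ remains within $O(\eta)$ of the orbit with the same initial value.

Now let $X=r^mu$ and $Y=r^{m-1}Q$. By Lemma~\ref{lem:profile} there is a constant $\delta_1>0$ such that $X\le A_1$ and $Y\le A_2$ for $r\le\delta_1\rho$, which settles this range. For $r\ge\delta_1\rho$, the pair $(X,Y)$ stays in a fixed compact subset of $(0,\infty)^2$, and $|DP|\lesssim u\lambda^{-2}\le\eta u^2$ by Lemma~\ref{lem:deriv}. By \eqref{ode}, $(X,Y)$ then solves \eqref{plane} up to $O(\eta)$ in the variable $\log r$. Both claims follow.
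\end{proof}

\subsection{The time derivative of $u$}
The first equation in \eqref{lin} contains $W_r$. Nevertheless, $h$ is controlled by $W$ alone.

\begin{lemma}\label{lem:fast}
Let a solution of \eqref{norm} with data in $\mathcal X$ be $\eta$-stationary on $[0,r_1]$, $r_1<R$, for all $t\in[0,t_1]$. Then for $j\in\{\frac32,2\}$,
\[
\sup\frac{\lambda^j|h|}u\lesssim\sup_{\{t=0\}\cup\{r=r_1\}}\frac{\lambda^j|h|}u+\sup\frac{\lambda^j|W|}{u\,(r\lambda)^{1/2}},
\]
where all suprema are taken within $(0,r_1]\times[0,t_1]$.
\end{lemma}
\begin{proof}
Define $\mu(\cdot,t)$ by \eqref{riccati}. We first estimate $\mu_t$. This derivative exists for $t>0$, because $B_t=W-\gamma(\gamma-1)P^{\gamma-2}h_r$ is locally bounded up to $r=0$. Let $k=\gamma(\gamma-1)P^{\gamma-2}\mu$. Since $P^{\gamma-2}=p^{\gamma-2}\lambda^2$, Lemma~\ref{lem:deriv} gives $k+r|k_r|\lesssim\lambda p^{\gamma-1}$. The function $\varphi=2\mu_t-kh$ vanishes at $r=0$, and with $\tilde B=\frac B2-\mu$ it satisfies
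\[
\varphi_r+\tilde B\varphi=h-\mu W-(k_r+\tilde Bk)h=O\Big(\frac u\lambda\Big(\frac1\ell+\frac{p^{\gamma-1}}r\Big)\Big).
\]
Integration on $[0,\ell_0]$ and \eqref{relax} give $|\varphi|\lesssim u/\lambda$. Hence $|\mu_t|\lesssim u/\lambda$.

Now set
\[
z=h+\mu W,\qquad\cH=\partial_t-\Delta-(B-\mu)\partial_r-\Lambda,\qquad\Lambda=u-w+f'(u)=u(1+O(\eta)).
\]
By \eqref{riccati}, the terms with $W_r$ cancel when we combine the equations in \eqref{lin}. We obtain
\[
\cH z=\Big(\frac{N-1}ru-P-\frac{N-1}{r^2}\mu-\kappa\mu+\cH\mu\Big)W.
\]
The bracket is $O(u/r)$ by the estimates for $\mu$ and its derivatives. Let $S$ be the last supremum in the statement, $\theta=j/m$ and $\zeta=r/\lambda\lesssim1$. Then
\begin{equation}\label{Hz}
|\cH z|\lesssim S\zeta^{-1/2}u^{2+\theta}\qquad\text{and}\qquad|z-h|\lesssim Su^{1+\theta}.
\end{equation}

We construct a barrier. By \eqref{norm},
\[
u_t-\Delta u-Bu_r=u(u-w)+f(u)+(\gamma-1)P^\gamma\ge u^2(1-O(\eta)).
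\]
Since $\mu P+P^2/u\lesssim\eta u^2$, it follows that $\cH u^{1+\theta}\ge(\theta-O(\eta))u^{2+\theta}$. Let $\bar z=u^{1+\theta}(K-\zeta^{1/2})$. Using $|\lambda_r|+r|\lambda_{rr}|+\lambda|\lambda_t|\lesssim1$ and $\mu+P/u\lesssim1/\lambda$, we compute
\[
\cH\bar z=(K-\zeta^{1/2})\cH u^{1+\theta}+u^{1+\theta}\frac{\zeta^{1/2}}{2r}\Big(\frac{N-\frac32}r+B\Big)\big(1+O(\zeta)\big).
\]
Here $\frac1r+B\asymp\frac1r+u\lambda$. So the last term is $\gtrsim\zeta^{-1/2}u^{2+\theta}$ if $\zeta$ is below a small constant, and it is $O(u^{2+\theta})$ otherwise. For a large constant $K$ we thus have $\bar z\asymp u^{1+\theta}$ and $\cH\bar z\gtrsim\zeta^{-1/2}u^{2+\theta}$.

A positive maximum of $\pm z/\bar z$ cannot lie on $r=0$, because there $z_r=0$ and $\bar z_r=-\infty$. If it is attained with $0<r<r_1$ and $t>0$, it is $\lesssim S$ by \eqref{Hz}. Together with the second estimate in \eqref{Hz}, this proves the lemma.
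\end{proof}

\subsection{The limit problem}
At small scales the terms $u_t$ and $\Delta u$ drop out of \eqref{norm}. Accordingly, a \emph{limit profile} is a smooth pair $(U,Q)$ on $(0,\infty)$ such that $P=-U_r>0$,
\[
DQ=U,\qquad QP+P^\gamma=U^2,\qquad\lambda:=U^{-1/m}\asymp r+\rho,\qquad Q\asymp rU
\]
for some $\rho\ge0$. In this subsection we put
\[
B=Q+\gamma P^{\gamma-1},\qquad\mu=\frac UB,\qquad\Gamma=\frac\mu B\,D(\gamma P^{\gamma-1}).
\]
Then $P\asymp U/\lambda$, $B\asymp U\lambda$ and $\mu<P/U$. Differentiation gives $BP_r=-(3U-\frac{N-1}rQ)P$, and hence $|\mu_r|+|\Gamma|\lesssim1/(r\lambda)$. We define
\[
\cG W(r)=\int_r^\infty\exp\Big(\int_r^{r'}\mu\Big)\Gamma(r')W(r')\,dr',\qquad\cA W=\cL W+(\mu W)_r+\Gamma W+\mu\,\cG W.
\]
The exponential factor is at most $U(r)/U(r')$. For any $h$ and $W$, the function $z=h+\mu W$ satisfies
\begin{equation}\label{ident}
\begin{gathered}
z_r+\mu z+\Gamma W=\mathcal R:=\frac{Bh_r+Uh+D(UW)}B,\\
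\cA W=\cL W-h_r+\mathcal R+\mu(\cG W-z).
\end{gathered}
\end{equation}
If $z(r)\exp(\int_1^r\mu)\to0$ as $r\to\infty$, and in particular if $z/U\to0$, then
\begin{equation}\label{Gz}
(\cG W-z)(r)=\int_r^\infty\exp\Big(\int_r^{r'}\mu\Big)\mathcal R(r')\,dr'.
\end{equation}
Thus the formal limit of \eqref{lin}, namely $\mathcal R=0$ and $W_t=\cL W-h_r$, is the scalar equation $W_t=\cA W$.

\begin{lemma}\label{lem:super}
Let $(U,Q)$ be a limit profile. If $\rho=0$, then $U=A_1r^{-m}$ and $Q=A_2r^{1-m}$. In all cases $\Gamma\ge0$. For $1<j<N-m$, the function $W_j=r^{1-N}\int_0^rU\lambda^{-j}r'^{N-1}dr'$ satisfies, with constants also depending on $j$,
\[
W_j\asymp rU\lambda^{-j}\qquad\text{and}\qquad-\cA W_j\gtrsim U\lambda^{-j-1}.
\]
\end{lemma}
\begin{proof}
The pair $(X,Y)=(r^mU,r^{m-1}Q)$ solves \eqref{plane} in the variable $\log r$. If $\rho=0$, it is a complete orbit in a compact subset of $(0,\infty)^2$ and hence equals $A$. If $\rho>0$, then $rP/U\to0$ and $Q/(rU)\to1/N$ as $r\to0$. So $X'$ and $Y'$ are positive for small $r$, and they remain nonnegative by cooperativity. In both cases $rP\le mU$. Therefore
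\[
\frac{B\,D(\gamma P^{\gamma-1})}{\gamma P^{\gamma-1}}=\gamma\frac{N-1}r\,\frac{U^2}P-3(\gamma-1)U\ge\big(2N+1-(N+2)\gamma\big)U>0,
\]
which shows that $\Gamma\ge0$.

The size of $W_j$ follows from $m+j<N$. Let $\theta=j/m$ and $h=U^{1+\theta}=DW_j$. Then $\cL W_j=h_r$, and $W_j\ge U^\theta Q$ because $U$ decreases. For the pair $(h,W_j)$ we get
\[
B\mathcal R=-(1+\theta)U^\theta BP+2U^{2+\theta}-PW_j\le-U^\theta\Big(\theta QP+\big((1+\theta)\gamma-2\big)P^\gamma\Big).
\]
Since $j>1$, we have $(1+\theta)\gamma>2$. Hence $-\mathcal R\gtrsim U\lambda^{-j-1}$, and \eqref{ident} and \eqref{Gz} give $\cA W_j\le\mathcal R$.
\end{proof}

\begin{lemma}\label{lem:comp}
Let $(U,Q)$ be a limit profile and $-\infty\le s_0<0$. Let $W$ be a classical solution of $W_s\le\cA W$ on $(0,\infty)\times(s_0,0]$ such that, for some $C$,
\begin{equation}\label{growth}
|W|\le CU\,r^{1/2}\lambda^{-3/2}(1+\lambda^{1/2}).
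\end{equation}
If $s_0$ is finite, assume also that $W$ is continuous up to $s_0$ and $W(\cdot,s_0)\le0$. Then $W\le0$.
\end{lemma}
\begin{proof}
Since $N-m>2$, we can pick $j_1\in(1,\frac32)$ and $j_2\in(2,N-m)$. If $\rho=0$, let $\Psi=W_{j_1}+W_{j_2}$.

If $\rho>0$, we add $\delta\psi$ to this function, where $\psi\ge0$ is smooth on $(0,\infty)$, equals $r^{1/4}$ near $0$, and vanishes for $r\ge1$. We have $\cA\psi=-\frac34(N-\frac34)r^{-7/4}+O(r^{-3/4})$ near $0$ and $\cA\psi=0$ for $r\ge1$. So $\cA\psi$ is bounded above, and we can take $\delta>0$ so small that $\cA\Psi$ remains negative.

In both cases $\Psi>0$, $\cA\Psi<0$, and $W/\Psi\to0$ as $r\to0$ and as $r\to\infty$, uniformly in $s$. Suppose that $K=\sup W/\Psi>0$. The set where $W/\Psi\ge K/2$ lies over a compact range of radii, on which $\cA\Psi\le-c_1\Psi$. For small $\delta'\in(0,c_1K/2)$, the function $W/\Psi+\delta's$ attains its maximum at a point of this set with $s>s_0$. Let $k\ge K/2$ be the value of $W/\Psi$ there. At that time $W\le k\Psi$ for all $r$. Since $\cG$ preserves order, we find at the maximum point
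\[
-\delta'\Psi\le W_s\le\cA W\le k\cA\Psi\le-\tfrac12c_1K\Psi,
\]
a contradiction.
\end{proof}

Our initial perturbation will have the shape
\[
\phi(r)=\frac{r^{2-m}}{1+r^2},\qquad-\phi'(r)=r^{1-m}\frac{m-2+mr^2}{(1+r^2)^2}.
\]

\begin{lemma}\label{lem:lower}
There is $c_*>0$ with the following property. If $\rho=0$, and if $W$ is continuous on $(0,\infty)\times[-1,0]$, satisfies \eqref{growth} and solves $W_s=\cA W$ with $W(\cdot,-1)=-\phi'$, then $W\ge c_*r^{1-m}$ on $(0,1]\times[-1,0]$.
\end{lemma}
\begin{proof}
Here $\mu=m_0/r$ with a constant $m_0<m$, and $\cA$ is homogeneous of degree $-2$. For the pair $(h,W)=(U,Q)$ we have $B\mathcal R=(2-\gamma)P^\gamma>0$ and $z\asymp r^{-m}$. So \eqref{ident} and \eqref{Gz} show that $\cA r^{1-m}=c_1r^{-1-m}$ with $c_1>0$.

Let $\underline W=-\phi'$. By scaling and dominated convergence, $r^{m+1}\cA\underline W\to(m-2)c_1$ as $r\to0$. Since $\cG\underline W\ge0$, we also have $\cA\underline W\ge-c_2r^{-2}\underline W$ for all $r$. Hence $\cA\underline W\ge-c_3\underline W$ on $(0,\infty)$. Lemma~\ref{lem:comp}, applied to $e^{-c_3(s+1)}\underline W-W$, proves the claim.
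\end{proof}

\section{Finite-time blow-up. Proofs of Theorem \ref{thm:bu} and Corollary \ref{cor}}\label{sec:bu}

\subsection{The initial data}
Let $\eps>0$ be small. We use three lengths,
\[
R_1=\eps^{2/\sigma},\qquad R_0\in(0,\eps R_1),\qquad\rho_0=\eps^{2/\vartheta}R_0,
\]
where $R_0=R_0(\eps)$ will be fixed in Lemma~\ref{lem:data}. Let
\[
w_0(r)=\eps R_0^{-m}\phi\Big(\frac{\sqrt{r^2+\rho_0^2}}{R_0}\Big).
\]
Consider the first two equations in \eqref{ode} with $w=w_0$ and $h=0$, and with $u(0)=\rho_0^{-m}$ and $P(0)=Q(0)=0$. Their integrated form has a local solution by the contraction principle. As long as $r\le2R_1$ and $\lambda\le2(r+\rho_0)$, \eqref{S1} holds with $\eta=O(\eps)$. Lemma~\ref{lem:profile} then bounds $u$, $P$ and $Q$ and gives $\lambda\le r+\rho_0$. So the solution exists on $[0,2R_1]$, with $\lambda\asymp r+\rho_0$.

Put $v(r)=\int_r^{2R_1}Q$. Multiply $u$ and $v$ by a radial cut-off function, independent of $R_0$, which equals $1$ near $\overline B_{R_1}$ and has support in $B_{2R_1}$. By elliptic regularity, the resulting pair $(\hat u_0,\hat v_0)$ belongs to $\mathcal X$.

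Let $\cD_\eps$ be the set of all $(u_0,v_0)\in\mathcal X$ at distance less than $\eps$ from $(\hat u_0,\hat v_0)$ which satisfy
\begin{equation}\label{D}
\Big|\frac{u_0}{\hat u_0}-1\Big|<\frac12\quad\text{and}\quad|h|<\eps^2\quad\text{on }\overline B_{R_1},\qquad\|w-w_0\|_{C^2(\overline B_{R_1})}<\eps^2.
\end{equation}
This set is open and nonempty, and the mass of its elements tends to zero uniformly as $\eps\to0$.

For a solution with data in $\cD_\eps$, let $J=[0,R_0^2]\cap[0,\TM)$ and
\[
\cE(r,t)=\frac{|w|+\lambda^2|h|+\lambda^{3/2}r^{-1/2}|W|}{u\,\Theta(\lambda)},\qquad\Theta(\lambda)=\min\Big\{1,\Big(\frac\lambda{R_0}\Big)^{1/2}\Big\}.
\]
By the strong maximum principle $u>0$ on $[0,R_1]\times J$, and by the regularity stated after \eqref{lin}, $\cE$ is continuous there. The weight $\Theta$ makes a bound for $\cE$ stronger at small scales. We also write $\mathbf W=W\frac x{|x|}=-\nabla v_t$.

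\begin{lemma}\label{lem:data}
For each small $\eps$ one can choose $R_0$ such that all solutions with data in $\cD_\eps$ have the following properties.
\begin{enumerate}[label=(\alph*)]
\item At $t=0$ we have $\rho\le2\rho_0$, and $\cE\lesssim\eps$ and $|\nabla\mathbf W|\lesssim\eps u\Theta(\lambda)\lambda^{-2}$ in $\overline B_{R_1}$.
\item $\cE\lesssim\eps$ on $[\eps R_1,R_1]\times J$, and $u$ is bounded on $[R_1,R]\times J$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) By \eqref{D}, $\rho\le2\rho_0$, $\lambda\asymp r+\rho_0$, and $|\nabla^iw|\lesssim\eps u\Theta\lambda^{-i}$ for $i=0,1,2$. Lemma~\ref{lem:profile} and \eqref{ode} give $|\nabla^2v_0|\lesssim u$. Moreover, $\lambda^2\lesssim R_1^2\Theta\le\eps^2\Theta$. Since $\mathbf W=-\nabla w+\kappa\nabla v$ vanishes at the origin, (a) follows, whatever $R_0$ is.

(b) Fix $\eps$. All bounds in this part of the proof may depend on $\eps$, but they are uniform with respect to $R_0$, the data in $\cD_\eps$, and $t<\min\{1,\TM\}$.

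The data are bounded in $L^1(\Om)\times W^{1,2}(\Om)$, because $m<\frac N2$. By the differential equations defining $(\hat u_0,\hat v_0)$, they are also bounded in $C^3\times C^4$ on $\{r\ge\eps R_1/2\}$. Since $f$ is bounded above, $u$ is bounded in $L^1(\Om)$, and by \ref{T3} $v$ is bounded in $W^{1,1}(\Om)$. After multiplication by a cut-off function supported in $\{r>\eps R_1/2\}$, $v$ solves a one-dimensional Neumann heat equation whose source is bounded in $L^1$. The one-dimensional case of \ref{T3} bounds $v_r$ in $L^q$ there, for every finite $q$.

We now apply standard local estimates \cite{LSU} on successively smaller annuli, up to $t=0$. The function $u\ge0$ satisfies $u_t\le\nabla\cdot(\nabla u-u\nabla v)+\sup f$, so Moser's estimate bounds $u$, also up to $\partial\Om$. Interior $L^q$ estimates then bound $v$ in $W^{2,1}_q$. They bound $u$ in $W^{2,1}_q$ as well, since the subquadratic gradient term is absorbed by interpolation. Finally, Schauder estimates bound $u$, $v$ and $\nabla v$ in $C^{2+\delta,1+\delta/2}$ on $\{\eps R_1\le r\le R_1\}$.

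Hence $u$, $w$, $h$ and $W$ are equicontinuous in time on this annulus. On it, $u_0$ has a uniform positive lower bound, and $\Theta(\lambda)=1$ if $R_0$ is small. As $J\subset[0,R_0^2]$, (b) follows from (a) for sufficiently small $R_0$.
\end{proof}

\subsection{The solution stays almost stationary}
Suppose that for some $t_1\in J$ and some small $\eta\ge\eps$,
\begin{equation}\label{boot}
\cE\le\eta\qquad\text{on }[0,R_1]\times[0,t_1].
\end{equation}
Then on this set
\begin{equation}\label{slow}
|(\lambda^2)_t|=\frac{2\lambda^2|h|}{mu}\le\eta\,\Theta(\lambda)\le\eta,\qquad\text{and so}\qquad\rho(t)^2\le4\rho_0^2+\eta R_0^2.
\end{equation}
In particular the solution is $\eta$-stationary on $[0,R_1]$ for $t\le t_1$.

Let $|x_0|\le R_1/2$, $t_0\le t_1$ and $d=\lambda(|x_0|,t_0)$. Since $|\lambda_r|\le1$, \eqref{slow} shows that $\lambda\asymp d$ on the cylinder $B_{d/2}(x_0)\times((t_0-d^2)_+,t_0)$. There $|\mathbf W|+d|h|\lesssim\eta\Theta(d)d^{-m-1}$, and
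\[
\mathbf W_t=\Delta\mathbf W-\kappa\mathbf W-\nabla h.
\]
We use the interior H\"older estimate for the heat equation with a bounded source in divergence form, together with Lemma~\ref{lem:data}(a) if the cylinder reaches $t=0$. On the cylinder of half the size we obtain
\begin{equation}\label{holder}
d^{3/4}[\mathbf W]_{C^{3/4,3/8}}\lesssim\eta\,\Theta(d)\,d^{-m-1}.
\end{equation}
Since $\mathbf W(0,t)=0$, this and \eqref{boot} imply
\begin{equation}\label{origin}
\frac{\lambda^{3/2}r^{-1/2}|W|}{u\Theta(\lambda)}\lesssim\eta\Big(\frac r\lambda\Big)^{1/4}\qquad\text{on }[0,R_1]\times[0,t_1].
\end{equation}

\begin{lemma}\label{lem:compact}
Let $\eps_n\le\eta_n\to0$, and consider solutions with data in $\cD_{\eps_n}$ which satisfy \eqref{boot} with $\eta_n$ and $t_n$ in place of $\eta$ and $t_1$. Let $d_n\ge\rho(t_n)$ with $d_n/R_1(\eps_n)\to0$, put $s_n=-t_n/d_n^2$, and define
\[
W_n(r,s)=\frac{d_n^{m+1}}{\eta_n\Theta(d_n)}\,W\big(d_nr,\ t_n+d_n^2\max\{s,s_n\}\big).
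\]
Then along a subsequence $s_n\to s_0\in[-\infty,0]$, and $W_n\to W_\infty$ locally uniformly on $(0,\infty)\times(-\infty,0]$. There is a limit profile with $\rho=\lim\rho(t_n)/d_n$ for which $W_\infty$ satisfies \eqref{growth} and solves $\partial_sW_\infty=\cA W_\infty$ classically for $s>s_0$.
\end{lemma}
\begin{proof}
Let $u_n$, $P_n$, $Q_n$, $B_n$ and $h_n$ be the functions $u$, $P$, $Q$, $B$ and $h$ at the same arguments, multiplied by
\[
d_n^m,\qquad d_n^{m+1},\qquad d_n^{m-1},\qquad d_n^{m-1}\qquad\text{and}\qquad\frac{d_n^{m+2}}{\eta_n\Theta(d_n)},
\]
respectively. By Lemmas~\ref{lem:profile} and \ref{lem:deriv}, $u_n$, $P_n$, $Q_n$ and their $r$-derivatives are locally bounded for $r>0$. By \eqref{boot}, $\partial_su_n$ and $\partial_sQ_n$ tend to zero locally uniformly. So along a subsequence $(u_n,P_n,Q_n)$ converges locally uniformly to a time-independent limit $(U,P,Q)$. Since $d_n^{m-2}\to0$, \eqref{ode} and Lemma~\ref{lem:profile} show that it is a limit profile, and that $\partial_rQ_n\to Q_r$.

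Let $\Pi_n=\partial_rP_n+\eta_n\Theta(d_n)h_n=\partial_rP_n+o(1)$. Equation \eqref{Pi} becomes
\[
d_n^{m-2}\partial_r\Pi_n+(B+o(1))\Pi_n=-(Q_r+2U)P+o(1),
\]
locally uniformly. As $\Pi_n$ is locally bounded and $B>0$, the variation-of-constants formula shows that $\Pi_n\to-(Q_r+2U)P/B$. Hence $B_n\to B$ and $\partial_rB_n\to B_r$ locally uniformly.

With $\lambda_n=u_n^{-1/m}$ we have $\Theta(d_n\lambda_n)\le\Theta(d_n)(1+\lambda_n^{1/2})$. So \eqref{boot} gives
\[
\lambda_n^2|h_n|+\lambda_n^{3/2}r^{-1/2}|W_n|\le u_n(1+\lambda_n^{1/2}).
\]
By this and \eqref{holder}, we may assume that $W_n\to W_\infty$ locally uniformly and $h_n\to h_\infty$ weakly-$*$ in $L^\infty_{loc}$. The limits satisfy the same bound, which includes \eqref{growth}.

For $s>s_n$, system \eqref{lin} reads
\begin{align*}
d_n^{m-2}(\partial_sh_n-\Delta h_n)&=\partial_r(B_nh_n)+(u_n-\partial_rB_n+o(1))h_n+D(u_nW_n),\\
\partial_sW_n&=\cL W_n-\kappa d_n^2W_n-\partial_rh_n.
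\end{align*}
In the limit, the pair $(h_\infty,W_\infty)$ satisfies $\mathcal R=0$ and $\partial_sW_\infty=\cL W_\infty-\partial_rh_\infty$ in distributions. Also $(h_\infty+\mu W_\infty)/U\to0$ as $r\to\infty$, where $\mu=U/B$. By \eqref{ident} and \eqref{Gz}, $\partial_sW_\infty=\cA W_\infty$. The term $\cG W_\infty$ is continuous and locally Lipschitz in $r$, so the solution is classical.
\end{proof}

\begin{lemma}\label{lem:apriori}
There is $L\ge1$ such that, for all sufficiently small $\eps$, every solution with data in $\cD_\eps$ satisfies $\cE\le L\eps$ on $[0,R_1]\times J$.
\end{lemma}
\begin{proof}
Suppose not. By Lemma~\ref{lem:data}(a) and continuity, for all large $n$ there are $\eps_n\le n^{-2}$, data in $\cD_{\eps_n}$ and $t_n\in J$ such that
\[
\max_{[0,R_1]\times[0,t_n]}\cE=\eta_n:=n\eps_n.
\]
Let $S_n$ be the maximum of $\lambda^{3/2}r^{-1/2}|W|/(u\Theta)$ on the same set.

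Since $\lambda^2/\Theta=\max\{\lambda^2,R_0^{1/2}\lambda^{3/2}\}$, Lemma~\ref{lem:fast} for both values of $j$ and Lemma~\ref{lem:data} give
\[
\lambda^2|h|\lesssim(\eps_n+S_n)u\Theta.
\]
Next, $|w_r|\le|W|+\kappa Q\lesssim(S_n+\eps_n)u\Theta/\lambda$. The function $u\Theta$ decreases in $r$, and $\int_r^{R_1}u\Theta/\lambda\lesssim u\Theta$ because $\lambda\asymp r+\rho$. Integrating from $R_1$ and using Lemma~\ref{lem:data}(b), we get $|w|\lesssim(\eps_n+S_n)u\Theta$. Thus $\eta_n\lesssim\eps_n+S_n$, and so $S_n\gtrsim\eta_n$ for large $n$.

Let $S_n$ be attained at $(r_n,t_n')$, and put $d_n=\lambda(r_n,t_n')\ge\rho(t_n')$. By Lemma~\ref{lem:data}(b), $r_n<\eps_nR_1$ for large $n$. With \eqref{slow} this gives $d_n/R_1\to0$. By \eqref{origin} and Lemma~\ref{lem:profile}, $r_n/d_n\asymp1$.

We apply Lemma~\ref{lem:compact} with $t_n'$ and $d_n$. Since $|W_n(r_n/d_n,0)|\gtrsim1$, we have $W_\infty(\cdot,0)\not\equiv0$. If $s_0$ is finite, then $W_\infty(\cdot,s_0)=0$, by Lemma~\ref{lem:data}(a) and $\eps_n/\eta_n\to0$. In particular $s_0<0$. Lemma~\ref{lem:comp}, applied to $\pm W_\infty$, now gives $W_\infty=0$, a contradiction.
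\end{proof}

\subsection{Final proofs}
\begin{proof}[Proof of Theorem~\ref{thm:bu}]
We claim that for all sufficiently small $\eps$, every solution with data in $\cD_\eps$ has $\TM\le R_0^2$. Otherwise there are $\eps_n\to0$ and solutions with data in $\cD_{\eps_n}$ and $\TM>R_0^2$.

By Lemma~\ref{lem:apriori} we can apply Lemma~\ref{lem:compact} with $\eta_n=L\eps_n$, $t_n=R_0^2$ and $d_n=R_0$. By \eqref{slow}, $\rho(t)/R_0\to0$ uniformly on $[0,R_0^2]$, so the limit profile has $\rho=0$. We have $s_0=-1$, and \eqref{D} and $W=-w_r-\kappa Q$ give $LW_\infty(\cdot,-1)=-\phi'$. Fix $\delta\in(0,1)$ and let $r=\delta R_0$. Since $Q_t=W$, Lemma~\ref{lem:lower} shows that for large $n$
\begin{equation}\label{gain}
r^{m-1}\big(Q(r,R_0^2)-Q(r,0)\big)=L\eps_n\delta^{m-1}\int_{-1}^0W_n(\delta,s)\,ds\ge\frac{c_*}2\eps_n.
\end{equation}

On the other hand, for large $n$ we have $\lambda\le2\delta R_0$ on $[0,\delta R_0]\times[0,R_0^2]$. Because of the weight $\Theta$, the solution is $\eta$-stationary on $[0,\delta R_0]$ at these times with $\eta=L\eps_n(2\delta)^{1/2}$. We use the one-sided estimate of Lemma~\ref{lem:sharp} at $t=R_0^2$ and the two-sided one at $t=0$. They bound the left side of \eqref{gain} by
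\[
2CL\eps_n(2\delta)^{1/2}+C(2/\delta)^\vartheta\eps_n^2.
\]
The constants $c_*$, $C$ and $L$ do not depend on $\delta$. Choosing first $\delta$ small and then $n$ large, we contradict \eqref{gain}. This proves the claim, and with it the first assertion of the theorem.

Now fix one of these solutions. By \ref{T1}, $u$ is unbounded. It is bounded for $r\ge R_1$ by Lemma~\ref{lem:data}, and it is radially decreasing on $[0,R_1]$ by Lemmas~\ref{lem:apriori} and \ref{lem:profile}. Hence $\liminf_{t\nearrow\TM}\rho(t)=0$. The first estimate in \eqref{slow} shows that $\rho^{3/2}$ is Lipschitz continuous, so $\rho(t)^{3/2}\le C(\TM-t)$. Together with $\lambda\asymp r+\rho(t)$, this is \eqref{shape}.

By \eqref{slow}, $\lambda^2$ is Lipschitz continuous in time, so $u(r,t)$ has a limit as $t\nearrow\TM$ for $0<r\le R_1$. For small $r$ and $t$ so close to $\TM$ that $\rho(t)\le r$, the solution is $\eta$-stationary on $[0,r]$ with
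\[
\eta=(2r)^\sigma+L\eps(2r/R_0)^{1/2}.
\]
Letting first $t\nearrow\TM$ and then $r\to0$ in Lemma~\ref{lem:sharp}, we find that $r^mu$ tends to $A_1$. In the original variables this is \eqref{final}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
The sources \eqref{proto} satisfy \eqref{fg} for $1\le\gamma\le2$, and $\gamma_N=\frac{2N}{N+2}$ for $N\ge8$. The two assertions thus follow from Theorems~\ref{thm:bdd} and \ref{thm:bu}.
\end{proof}

\end{document}
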